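# Complexity of Maximin Share Existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximin share is a standard benchmark for the fair division of indivisible items. It is the value an agent can secure by splitting the items into one bundle per agent and then choosing last. Even for additive valuations, it may be impossible to give all agents their shares simultaneously, and Bouveret and Lemaître asked how hard it is to decide whether this can be done. We show that the problem is $\Delta_2^p$-complete, already for three agents. With values written in unary, it is $\Theta_2^p$-complete, that is, complete for parallel access to NP. Both results hold for goods and for chores. With four or more agents, two distinct valuations suffice.

## 1 Introduction

We start with an example, then fix our terminology, review what is known, and summarize the results.

### 1.1 Motivation

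Three siblings inherit a house full of furniture, and each has her own opinion of what every piece is worth. The will contains a single rule: no sibling may be worse off than if she had divided the estate into three lots herself and let the other two pick first. Can the executor comply?

With two heirs, he always can: one divides and the other chooses. With three, he sometimes cannot. To find out, he apparently has to solve a hard optimization problem for each sibling just to learn what she is owed, and then a further one to see whether the claims are compatible. Is there a shortcut? Could he at least convince a court of either answer with a short certificate? Our results imply that he cannot in general, unless NP = coNP.

### 1.2 Notions and Notation

We write $\mathbb N=\{0,1,\dots\}$ and $[r]=\{1,\dots,r\}$. If $f$ assigns numbers or vectors to objects, then $f(X)$ denotes the sum of $f$ over the set $X$.

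#### 1.2.1 Complexity Classes

The class $\Delta_2^p$ contains the languages decidable in polynomial time with an NP oracle. Allowing only logarithmically many queries yields $\Theta_2^p$. Both classes are closed under complement. With DP denoting the class of differences of two NP languages, we have $\mathrm{NP}\cup\mathrm{coNP}\subseteq\mathrm{DP}\subseteq\Theta_2^p\subseteq\Delta_2^p$. All reductions are polynomial-time many-one reductions.

#### 1.2.2 Valuations and Shares

An *instance* consists of $n$ agents, a finite set $M$ of items, and a valuation $v_i\colon M\to\mathbb Z$ for each agent $i$, extended additively to sets. The items are *goods* if all values are nonnegative and *chores* if all are nonpositive.

A *partition* splits $M$ into $n$ possibly empty *bundles*. An *allocation* is a partition together with a bijection between bundles and agents. The *maximin share* of agent $i$ is
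$$\mu_i=\max_{(X_1,\dots,X_n)}\ \min_{j\in[n]} v_i(X_j),$$
where the maximum ranges over all partitions. An *MMS allocation* gives every agent $i$ a bundle of value at least $\mu_i$.

#### 1.2.3 Languages

Let MMS be the set of instances that have an MMS allocation, with values written in binary. Let UnaryMMS be the same set with values written in unary. Unless we say otherwise, each statement holds separately for goods and for chores.

A *grouping* divides the agents into groups. Restricting a problem to a grouping means that agents in the same group must have the same valuation.

#### 1.2.4 Fillings

A *filling problem* $I$ consists of a set of *pieces*, each with a positive integer size $s(u)$ and a profit $p(u)\in\mathbb N$, and of $r$ *bins* with targets $t_1,\dots,t_r\in\mathbb N$. A *filling* is a tuple $(F_1,\dots,F_r)$ of disjoint sets of pieces with $s(F_j)=t_j$ for all $j$. Pieces may be left over.

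If a filling exists, then $I$ is *feasible*, and $\mathrm{opt}(I)$ is the maximum of $p(F_1)$ over all fillings. Only the first bin earns profit. Appending bins with target $0$ changes neither feasibility nor the optimum.

### 1.3 Related Work

Maximin shares are due to Budish [4]. Bouveret and Lemaître [2] studied them for additive valuations, placed the existence problem in $\Sigma_2^p$, and left its exact complexity open. Lonc and Truszczynski [12] improved the upper bound to $\Delta_2^p$. Greco and Scarcello [8] classified the task of computing MMS allocations in a different model, where bundles must be connected in a given graph.

It is not obvious that negative instances exist at all. Kurokawa, Procaccia, and Wang [11] constructed them for every $n\ge3$. Aziz et al. [1] found one for chores, and Feige, Sapir, and Tauber [5] obtained examples with larger gaps.

The closest work we know of is a recent preprint by Gupta and Seetharaman [9], which we cite from memory and have not been able to consult. As we recall it, it proves DP-hardness for additive valuations, coNP-hardness for three agents and for unary values, and a transfer to chores. It reaches $\Delta_2^p$-completeness only for the more expressive 2-additive valuations. None of our proofs relies on it.

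Our approach comes from Frei, Hemaspaandra, and Rothe [6]. They show that it is $\Theta_2^p$-hard to test whether the vertex cover number of a graph survives every single edge deletion. To this end, they join two graphs so that an optimal solution must commit to one of them. One side is prepared to pass the test and the other to fail it. A stabilizing gadget makes the connecting edges irrelevant while shifting the optimum by a known amount. The test then reveals which of two unknown optima is larger.

Comparison problems of this kind go back to Wagner [15] and to Spakowski and Vogel [14]. Recent $\Theta_2^p$-completeness results include those of Nikabadi, Rotenberg, and Wulf [13] on longest paths and of Bu and Tao [3] on allocations that are both envy-free and efficient.

### 1.4 Contribution

We determine the complexity of MMS existence for additive valuations under both encodings; see Table 1. For binary values, we obtain a dichotomy over all groupings.

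**Table 1.** The complexity of deciding whether an MMS allocation exists, for goods and for chores. The first row is known [2], and the entry P is routine.

| Agents | Binary values | Unary values |
|---|---|---|
| At least $n-1$ share a valuation | always yes [Obs. 1] | always yes [Obs. 1] |
| Any other fixed grouping, e.g., three arbitrary agents | $\Delta_2^p$-complete [Thm. 6] | P [Obs. 2] |
| Unboundedly many, even with only two valuations | $\Delta_2^p$-complete [Thm. 6] | $\Theta_2^p$-complete [Thm. 11] |

All lower bounds follow from one reduction [Thm. 9], which adapts the comparison scheme of [6]. The relevant partitions must commit to one of two optimization problems. One problem determines what a certain agent is owed, and the other determines what she can receive once everybody else is satisfied.

The graph gadgets of [6] have no direct counterpart here. We replace them by a switch [Lem. 10] that forces all bundles into a common mode and uses only polynomially large weights. Two further ingredients are borrowed. From the counterexamples in [11, 5], we take the idea of adding small individual bonuses to a large common valuation so that several agents compete for one bundle. Encoding constraints in digits and power sums is standard for number problems [7].

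## 2 Basic Observations

The following four facts are elementary; Appendix A contains their proofs.

**Observation 1.** If at least $n-1$ agents share a valuation, then an MMS allocation exists.

**Observation 2.** For each fixed number of agents, UnaryMMS is in P.

The next observation lets us use vectors in place of sizes and weights.

**Observation 3.** Consider finitely many objects with nonzero vectors in $\mathbb N^d$ and finitely many targets in $\mathbb N^d$. Let $Q\ge2$ exceed every entry of every target and every entry of the sum of all the objects' vectors. Read each vector as a $d$-digit number in base $Q$. Then every object receives a positive integer below $Q^d$, and a set of objects sums to a target as numbers exactly if it does so as vectors.

For a positive integer $j$, let $\tau(j)=(1,j,j^2)$.

**Observation 4.**

1. If $\sum_h\lambda_h\tau(j_h)=\lambda\tau(j)$ with all $\lambda_h>0$, then $j_h=j$ for all $h$.
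2. The vector $\tau(j)+\tau(j')$ determines the multiset $\{j,j'\}$.

## 3 Connections between Goods, Chores, and Balanced Partitions

A large common weight can render all partitions irrelevant except for a chosen family, while shifting each share by a known amount. It thus does the job of the stabilizing gadget in [6]. It also lets us treat goods and chores together.

Let $w$ assign positive integer *weights* to the items, with $w(M)=nT$ for an integer $T$. A partition is *balanced* if every bundle has weight $T$. Assume that a balanced partition exists. Given a *bonus* function $\pi_i\colon M\to\mathbb N$ for each agent $i$, define
$$\sigma_i=\max_{(X_1,\dots,X_n)\text{ balanced}}\ \min_{j\in[n]}\pi_i(X_j).$$

**Proposition 5.** Let $L=1+\max_i\pi_i(M)$ and $\eta\in\{1,-1\}$, and set $v_i=\eta Lw+\pi_i$.

1. The items are goods if $\eta=1$ and chores if $\eta=-1$.
2. We have $\mu_i=\eta LT+\sigma_i$ for every agent $i$.
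3. An allocation is an MMS allocation if and only if it is balanced and gives each agent $i$ a bonus of at least $\sigma_i$.

*Proof.* The first claim holds because $w(x)\ge1$ and $0\le\pi_i(x)<L$ for every item $x$.

In a balanced partition, each bundle $X$ has value $\eta LT+\pi_i(X)\ge\eta LT$. An unbalanced partition has both a bundle lighter than $T$ and a bundle heavier than $T$. One of these, say $X$, satisfies $\eta w(X)\le\eta T-1$. Hence
$$v_i(X)\le\eta LT-L+\pi_i(X)<\eta LT$$
for every agent $i$. So only balanced partitions attain $\mu_i$, which proves the second claim. Moreover, no agent obtains her share from such a bundle $X$, which proves the third. ∎

## 4 Maximin Share Existence for Binary Values

This section establishes our main result.

**Theorem 6.** MMS is $\Delta_2^p$-complete. It remains so when restricted to any fixed grouping in which every group has at most $n-2$ agents, and in particular for every fixed $n\ge3$.

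One algorithm gives the upper bounds for both encodings. It is the usual search for a total followed by one final query; Woeginger [17] argues in the same way for hedonic games.

**Lemma 7.** MMS is in $\Delta_2^p$, and UnaryMMS is in $\Theta_2^p$.

*Proof.* A *proposal* specifies one partition for each agent $i$. Let $b_i$ be her lowest bundle value in that partition, and call $\sum_ib_i$ the *total* of the proposal. All totals lie between $-V$ and $V$, where $V=\sum_i\sum_{x\in M}|v_i(x)|$.

Whether some proposal reaches a given total is an NP question. Binary search therefore finds the largest total, $\sum_i\mu_i$, with $O(\log(V+2))$ queries. A proposal with this total has $b_i=\mu_i$ for all $i$. The last query asks for such a proposal together with an allocation that gives each agent $i$ at least $b_i$.

The number of queries is polynomial for binary values and logarithmic for unary ones. ∎

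For the lower bound, let $\varphi$ be a Boolean formula over $x_1,\dots,x_\ell$. Define $\mathrm{val}(\varphi)$ as the maximum of $\sum_i2^{\ell-i}x_i$ over its satisfying assignments, and as $0$ if there are none. Krentel [10] proved that deciding whether $\mathrm{val}(\varphi)$ is odd is $\Delta_2^p$-complete. The textbook reduction to Subset Sum turns this quantity into the optimum of a filling problem; see Appendix B.

**Lemma 8.** Given $\varphi$, one can compute in polynomial time a feasible filling problem with one bin whose optimum is $\mathrm{val}(\varphi)$.

It thus suffices to show that an MMS instance can compare two such optima.

**Theorem 9.** Let $I_0$ and $I_1$ be feasible filling problems with $r\ge2$ bins each. One can compute in polynomial time an instance with $n=r+1$ agents, of goods or of chores as desired, with the following properties.

1. It has an MMS allocation if and only if $\mathrm{opt}(I_0)\le\mathrm{opt}(I_1)$.
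2. Its absolute values are bounded by a fixed polynomial in $r$, the number of pieces, and the largest number occurring in $I_0$ and $I_1$.
3. If $n\ge4$, then for any prescribed $k\in\{2,\dots,n-2\}$, there are $k$ agents sharing one valuation, and the remaining agents share another.

The proof rests on the following switch. We assume that $I_0$ and $I_1$ have disjoint sets of pieces.

**Lemma 10.** Given $I_0$ and $I_1$ as above, one can compute in polynomial time a set $M$ of items with positive integer weights $w$ and an integer $T$ with $w(M)=(r+1)T$. The set $M$ includes all pieces, *anchors* $z_0,\dots,z_r$, and *tokens* $y_{j,m}$ for $j\in[r]$ and $m\in\{0,1,2\}$. The weights obey the bound in Theorem 9(2). Moreover, the following holds for balanced partitions into $r+1$ bundles.

1. Each bundle contains exactly one anchor. We denote the bundle of $z_j$ by $X_j$ and the set of pieces in it by $F_j$.
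2. Each balanced partition has a *mode* $m\in\{0,1,2\}$ such that, for every $j\in[r]$, the only token in $X_j$ is $y_{j,m}$. If $m\in\{0,1\}$, then $(F_1,\dots,F_r)$ is a filling of $I_m$. If $m=2$, then $F_1,\dots,F_r$ are empty.
3. For $m\in\{0,1\}$, every filling of $I_m$ arises from a balanced partition of mode $m$. A balanced partition of mode $2$ exists as well.

*Proof.* Arrange the indices $1,\dots,r$ in a cycle, and write $j^-$ for the predecessor of $j$. Since $r\ge2$, we have $j^-\ne j$. Let $t^m_j$ be the target of bin $j$ in $I_m$, and put
$$h_{j,0}=(t_j^0,0),\qquad h_{j,1}=(0,t_j^1),\qquad h_{j,2}=(0,0).$$
Define the *demand* of the pair $(j,m)$ as
$$\delta(j,m)=\bigl(m\,\tau(j)+(2-m)\,\tau(j^-),\ h_{j,m}\bigr)\in\mathbb N^5 .$$
Let $D$ be the largest entry of any demand, and let $\mathbf D=(D,D,D,D,D)$.

The items other than anchors receive the following nonzero vectors in $\mathbb N^7$.

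- The token $y_{j,m}$ receives $(1,\,j,\,\mathbf D-\delta(j,m))$.
- For each $j\in[r]$, there is a *pool* of two *links*, each with the vector $(0,0,\tau(j),0,0)$.
- A piece $u$ of $I_0$ receives $(0,0,0,0,0,s(u),0)$.
- A piece $u$ of $I_1$ receives $(0,0,0,0,0,0,s(u))$.

Call a set of these items *$j$-exact* if its vectors sum to $(1,j,\mathbf D)$.

*Exact sets.* By the first two coordinates, a $j$-exact set contains exactly one token, and this token is $y_{j,m}$ for some $m$. Its other items must therefore sum to $(0,0,\delta(j,m))$.

By the third coordinate, exactly two of them are links. By Observation 4(2), these are $m$ links from pool $j$ and $2-m$ links from pool $j^-$. By the last two coordinates, the total sizes of its pieces from $I_0$ and from $I_1$ are the two entries of $h_{j,m}$. Conversely, every set of this form is $j$-exact.

*Synchronization.* Take pairwise disjoint sets, one $j$-exact set for each $j\in[r]$, and let $y_{j,m_j}$ be the token of the $j$th set. Together they use $m_{j^-}+(2-m_j)$ links from pool $j^-$. The pool has only two links, so $m_{j^-}\le m_j$. This holds all the way around the cycle, and hence all $m_j$ equal a common value $m$. Since sizes are positive, the pieces in the $r$ sets form a filling of $I_m$ if $m\in\{0,1\}$, and there are no pieces in them if $m=2$.

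Conversely, take $m\in\{0,1\}$ and a filling of $I_m$, or take $m=2$ and $r$ empty sets. Add to the $j$th set the token $y_{j,m}$ and the links it demands. Each pool has to supply $m+(2-m)=2$ links, so this yields pairwise disjoint exact sets.

*Anchors.* Use Observation 3 to turn the vectors into positive weights $w$ and the target $(1,j,\mathbf D)$ into a number $\theta_j$, for each $j\in[r]$. Let $W$ be the total weight so far, and let $\theta_0=W-\sum_{j\in[r]}\theta_j$. The disjoint exact sets for $m=2$ show that $\theta_0\ge0$. Consequently, $0\le\theta_j\le W$ for all $j\in\{0,\dots,r\}$.

Set $T=2W+1$, and add the anchors with weights $w(z_j)=T-\theta_j$. The total weight becomes $(r+1)T$. Each anchor weighs at least $W+1$, so a bundle of weight $T$ contains at most one of them. As there are $r+1$ anchors, property 1 follows.

For $j\in[r]$, a bundle whose only anchor is $z_j$ has weight $T$ exactly if its other items form a $j$-exact set. If $r$ bundles have weight $T$, then so does the remaining one. Properties 2 and 3 now follow from the synchronization step.

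Finally, $D$ is at most the maximum of $2r^2$ and the largest target. The base in Observation 3 can thus be chosen within a polynomial bound of the required kind. Since the dimension is $7$, all weights obey such a bound too. ∎

*Proof of Theorem 9.* Take the items and weights from Lemma 10. We use three types of agents, called A, B, and C.

- If $n=3$, there is one agent of each type, and we set $k=2$.
- If $n\ge4$, there are $k$ agents of type A and $n-k\ge2$ agents of type B.

In both cases, $2\le k\le r$. Let $P$ be one more than the total profit of all pieces of $I_0$ and $I_1$. The bonuses are as follows, with all unlisted ones equal to $0$.

- Type A assigns every piece its profit. It assigns $P$ to $y_{1,0}$ and to $y_{1,1}$. It assigns $2P$ to $z_0$, to $y_{j,0}$ for $2\le j\le r$, and to $y_{j,1}$ for $2\le j\le k-1$.
- Type B assigns $1$ to $z_0$ and to every $y_{j,1}$.
- Type C assigns $1$ to $z_0$ and to every $y_{j,2}$.

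Define the valuations by Proposition 5. Properties 2 and 3 of the theorem are then clear. By Lemma 10, the bundles of a balanced partition have the bonuses listed in Table 2.

**Table 2.** Bonuses in a balanced partition. Note that $0\le p(F_1)<P$.

| Mode | Bundles | Type A | Type B | Type C |
|---|---|---|---|---|
| any | $X_0$ | $\ge2P$ | $\ge1$ | $\ge1$ |
| 0 | $X_1$ | $P+p(F_1)$ | 0 | 0 |
| 0 | $X_2,\dots,X_r$ | $\ge2P$ | 0 | 0 |
| 1 | $X_1$ | $P+p(F_1)$ | 1 | 0 |
| 1 | $X_2,\dots,X_{k-1}$ | $\ge2P$ | 1 | 0 |
| 1 | $X_k,\dots,X_r$ | $<P$ | 1 | 0 |
| 2 | $X_1,\dots,X_r$ | 0 | 0 | 1 |

All three modes occur because $I_0$ and $I_1$ are feasible. For type A, the smallest bonus is $P+p(F_1)$ in mode $0$. In the other two modes it is below $P$, as witnessed by $X_r$. Together with Lemma 10(3), the table therefore gives
$$\sigma_A=P+\mathrm{opt}(I_0),\qquad\sigma_B=\sigma_C=1.$$
Say that an agent *accepts* a bundle if its bonus reaches her threshold $\sigma$. By Proposition 5, the MMS allocations are exactly the balanced allocations in which all agents accept their bundles.

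Assume first that $\mathrm{opt}(I_0)\le\mathrm{opt}(I_1)$. Take a balanced partition of mode $1$ that carries an optimal filling of $I_1$. Type A accepts $X_0,\dots,X_{k-1}$, type B accepts every bundle, and type C accepts $X_0$. If $n=3$, give $X_0$, $X_1$, and $X_2$ to the agents of types C, A, and B, respectively. If $n\ge4$, give $X_0,\dots,X_{k-1}$ to the agents of type A and the remaining bundles to those of type B. This is an MMS allocation.

Now assume that an MMS allocation exists. In modes $0$ and $2$, there are two agents who accept only $X_0$:

- for $n\ge4$, any two agents of type B;
- for $n=3$ and mode $0$, the agents of types B and C;
- for $n=3$ and mode $2$, the agents of types A and B.

So the mode is $1$, and type A accepts no bundle outside $X_0,\dots,X_{k-1}$. If $n\ge4$, the $k$ agents of type A must receive all of these bundles. If $n=3$, the agent of type C must receive $X_0$, which leaves only $X_1$ for the agent of type A. Either way, an agent of type A accepts $X_1$. Since $(F_1,\dots,F_r)$ is a filling of $I_1$, we conclude that
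$$\mathrm{opt}(I_0)\le p(F_1)\le\mathrm{opt}(I_1).$$
This proves property 1. ∎

*Proof of Theorem 6.* Membership is Lemma 7. For hardness, fix a grouping of $n$ agents in which every group has at most $n-2$ members. In particular, $n\ge3$.

Given $\varphi$, the number $\mathrm{val}(\varphi)$ is even if and only if
$$\mathrm{val}(\varphi\wedge x_\ell)\le\mathrm{val}(\varphi\wedge\neg x_\ell).$$
Indeed, $\mathrm{val}(\varphi)$ is the maximum of the two sides, the left side is odd or $0$, and the right side is even. Deciding this inequality is $\Delta_2^p$-hard by Krentel's theorem and closure under complement. Apply Lemma 8 to the two formulas, pad the resulting filling problems to $n-1$ bins, and apply Theorem 9.

It remains to respect the grouping. For $n=3$, all groups are singletons. For $n\ge4$, choose a group with at least two members if there is one, and choose two singleton groups otherwise. The number $k$ of chosen agents lies between $2$ and $n-2$. By Theorem 9(3), we can give them one valuation and all other agents a second one. ∎

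## 5 Maximin Share Existence for Unary Values

Lemma 8 needs exponentially large numbers. Without them, the problem drops into $\Theta_2^p$ by Lemma 7. It drops no further.

**Theorem 11.** UnaryMMS is $\Theta_2^p$-complete, even if all but two agents share one valuation and the remaining two share another.

Let $\alpha(G)$ denote the independence number of a graph $G$. Spakowski and Vogel [14, Thm. 13] proved that $\{(G,H)\mid\alpha(G)\le\alpha(H)\}$ is $\Theta_2^p$-complete. Since Theorem 9 keeps numbers small, we only need to express $\alpha$ as the optimum of a filling problem with small numbers.

**Lemma 12.** Given a graph $G$ with at least one vertex, one can compute in polynomial time a feasible filling problem with optimum $\alpha(G)$ in which all numbers are polynomially bounded in the size of $G$.

*Proof.* Number the vertices $1,\dots,N$, and number the edges consecutively from $1$ as well. Let $d_v$ be the degree of $v$, and let $E=(N^2,N^2,N^2)$. We specify sizes and targets in $\mathbb N^5$. Observation 3 converts them into polynomially bounded integers.

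The pieces are the following.

- Each vertex $v$ has $d_v+1$ *small* pieces of size $(\tau(v),0,0)$.
- Each vertex $v$ has one *large* piece of size $((d_v+1)\tau(v),0,0)$.
- For each edge $e$ and each endpoint $v$ of $e$, there is a *connector* of size $(E-\tau(v),1,e)$.

Large pieces have profit $1$, and all others have profit $0$.

Besides the first bin, there is a bin with target $((d_v+1)\tau(v),0,0)$ for each vertex $v$ and a bin with target $(E,1,e)$ for each edge $e$. The target of the first bin is the total size of all pieces minus the sum of all other targets. In every filling, the first bin thus receives exactly the pieces not used elsewhere.

Let $S$ be an independent set. Fill the bin of a vertex $v$ with its small pieces if $v\in S$, and with its large piece otherwise. For each edge $e$, choose an endpoint $v\notin S$. Fill the bin of $e$ with the corresponding connector and one small piece of $v$; at most $d_v$ such pieces are needed. Put everything else into the first bin. This shows that its target is nonnegative and that there is a filling of profit $|S|$.

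Conversely, consider any filling. By the fourth coordinate, the bin of a vertex $v$ contains no connector. By Observation 4(1), it contains only pieces of $v$, and hence either the large piece or all the small ones. Let $S$ be the set of vertices whose bins contain the small pieces.

By the last two coordinates, the bin of an edge $e$ contains exactly one connector, and this connector belongs to $e$ and some endpoint $v$ of $e$. The other pieces in the bin sum to $(\tau(v),0,0)$. By Observation 4(1) and $d_v\ge1$, they consist of a single small piece of $v$. Hence $v\notin S$.

Every edge thus has an endpoint outside $S$, so $S$ is independent. The large pieces in the first bin are exactly those of the vertices in $S$, and so the profit is $|S|\le\alpha(G)$. ∎

*Proof of Theorem 11.* Membership is Lemma 7. Given $(G,H)$, we may assume that both graphs have a vertex, as we can add an isolated one to each. Apply Lemma 12 to both, pad the results to a common number $r\ge3$ of bins, and apply Theorem 9 with $k=2$. The values are polynomially bounded, so they can be written in unary in polynomial time. The resulting instance has an MMS allocation exactly if $\alpha(G)\le\alpha(H)$. ∎

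## 6 Approximate Maximin Shares

In the negative instances above, the shares are missed only narrowly. For goods, this feature cannot be removed unless NP = coNP. Call an allocation of goods *$\rho$-fair* if it gives every agent $i$ at least $\rho\mu_i$.

**Corollary 13.** Consider the task of distinguishing instances of goods that have an MMS allocation from those that have no $(1-\varepsilon)$-fair allocation.

1. The task is $\Theta_2^p$-hard for $\varepsilon=1/(2N)$, where $N$ is the length of the input in unary.
2. For constant $\varepsilon\in(0,1)$, it is not $\Theta_2^p$-hard unless NP = coNP.

*Proof.* All shares are integers of at most $N$. An agent who misses her share therefore has $\mu_i\ge1$ and receives at most $\mu_i-1<(1-1/(2N))\mu_i$. The first claim now follows from Theorem 11.

For constant $\varepsilon$, Woeginger's approximation scheme [16] computes in polynomial time numbers $b_i$ with $(1-\varepsilon)\mu_i\le b_i\le\mu_i$. The instances in which all agents can simultaneously receive at least $b_i$ form an NP language. It contains every instance with an MMS allocation, and each of its members has a $(1-\varepsilon)$-fair allocation. Hardness for $\Theta_2^p$ would thus imply $\mathrm{coNP}\subseteq\mathrm{NP}$. ∎

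## References

1. H. Aziz, G. Rauchecker, G. Schryen, and T. Walsh. Algorithms for max-min share fair allocation of indivisible chores. *AAAI*, 2017.
2. S. Bouveret and M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems* 30, 2016.
3. X. Bu and B. Tao. Fair and efficient allocations: Decision problems in the gap of polynomial hierarchy. arXiv:2609.31849, 2026.
4. E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy* 119, 2011.
5. U. Feige, A. Sapir, and L. Tauber. A tight negative example for MMS fair allocations. *WINE*, 2021.
6. F. Frei, E. Hemaspaandra, and J. Rothe. Complexity of stability. *ISAAC*, 2020. arXiv:1910.00305.
7. M. Garey and D. Johnson. *Computers and Intractability*. Freeman, 1979.
8. G. Greco and F. Scarcello. The complexity of computing maximin share allocations on graphs. *AAAI*, 2020.
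9. S. Gupta and S. Seetharaman. On the hardness of maximin share allocations. Preprint, 2026. Cited from memory; details not verified.
10. M. Krentel. The complexity of optimization problems. *Journal of Computer and System Sciences* 36, 1988.
11. D. Kurokawa, A. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. *Journal of the ACM* 65, 2018.
12. Z. Lonc and M. Truszczynski. Maximin share allocations on cycles. *Journal of Artificial Intelligence Research* 69, 2020.
13. A. Nikabadi, E. Rotenberg, and L. Wulf. The Gallai vertex problem is $\Theta_2^p$-complete. arXiv:2605.13488, 2026.
14. H. Spakowski and J. Vogel. $\Theta_2^p$-completeness: A classical approach for new results. *FSTTCS*, 2000.
15. K. Wagner. More complicated questions about maxima and minima, and some closures of NP. *Theoretical Computer Science* 51, 1987.
16. G. Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. *Operations Research Letters* 20, 1997.
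17. G. Woeginger. Core stability in hedonic coalition formation. *SOFSEM*, 2013. arXiv:1212.2236.

## A Proofs of Observations 1 to 4

*Proof of Observation 1.* Take a partition that attains the share of the $n-1$ agents with the common valuation. The remaining agent $i$ picks her favorite bundle, which is worth at least $v_i(M)/n\ge\mu_i$ to her. The others are content with any of the bundles. ∎

*Proof of Observation 2.* For each agent $i$, process the items one at a time and maintain the set of attainable vectors $(v_i(X_1),\dots,v_i(X_n))$. The final set yields $\mu_i$. In the same way, compute all attainable vectors $(v_1(X_1),\dots,v_n(X_n))$, and test whether one of them dominates $(\mu_1,\dots,\mu_n)$. For fixed $n$ and unary values, all these sets have polynomial size. ∎

*Proof of Observation 3.* Adding the numbers of any set of objects produces no carries, and representations in base $Q$ are unique. ∎

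*Proof of Observation 4.* Under the first hypothesis, the three coordinates give
$$\sum_h\lambda_h(j_h-j)^2=\lambda j^2-2j\cdot\lambda j+j^2\lambda=0,$$
so every $j_h$ equals $j$. For the second claim, $j+j'$ and $j^2+j'^2$ determine $jj'$, and hence the polynomial $(x-j)(x-j')$. ∎

## B Proof of Lemma 8

By introducing a variable for each gate, convert $\varphi$ into a CNF formula $\psi$ with at most three distinct literals per clause. The satisfying assignments of $\psi$, restricted to $x_1,\dots,x_\ell$, are exactly those of $\varphi$.

We use vectors with one coordinate for each variable and each clause of $\psi$. The target has entry $1$ at every variable and entry $3$ at every clause. There are three kinds of pieces, with all unspecified entries equal to $0$.

- For each variable, each of its two literals has a piece with entry $1$ at that variable and at every clause containing the literal.
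- Each clause has two *slack* pieces with entry $1$ at that clause.
- One *default* piece has the target as its size.

For $i\in[\ell]$, the piece of the positive literal $x_i$ has profit $2^{\ell-i}$. All other profits are $0$.

The default piece alone is a filling of profit $0$, and no other filling contains it. Every other filling selects exactly one literal of each variable. It also selects at least one literal of each clause, since the slack pieces contribute at most $2$. It therefore describes a satisfying assignment of $\psi$, and its profit is $\sum_{i\in[\ell]}2^{\ell-i}x_i$. Conversely, every satisfying assignment of $\psi$ can be completed to a filling with slack pieces.

The optimum is thus $\mathrm{val}(\varphi)$. Observation 3 with $Q=9$ converts the vectors into numbers of polynomial length. ∎
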